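\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HMfrom}{\widehat{HM}}
\newcommand{\HMto}{\check{HM}}
\newcommand{\HMarrow}{\overrightarrow{HM}}
\newcommand{\depth}{\operatorname{depth}}

\title{No finite set of corks is universal for\\ surfaces with one quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ladu conjectured that no single cork relates all exotic pairs of closed, simply-connected $4$-manifolds. We prove the conjecture for closed, simply-connected $4$-orbifolds with one singular point, in a stronger form: no finite set of corks suffices, however many twists are allowed. The examples are explicit rational surfaces. In the opposite direction, we construct corks which are universal for infinite families of closed manifolds. For instance, a single cork relates any two homotopy $K3$ surfaces which are elliptic with at most one multiple fibre. The conjecture for closed manifolds without singular points is not settled here.
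\end{abstract}

\section{Introduction}

Manifolds are smooth, compact and oriented, and we write $\approx$ for homeomorphism and $\cong$ for diffeomorphism. A cork $(C,f)$ consists of a contractible $4$-manifold and an involution of its boundary which has no smooth extension to $C$. Twisting an embedded cork means removing it and gluing it back by $f$. Every exotic pair of closed, simply-connected $4$-manifolds differs by one such twist \cite{CHFS,Matveyev}, but the cork depends on the pair. In \cite{LaduUniversal}, Ladu addresses Akbulut's question of whether the Akbulut cork always suffices, and proposes the following.

\begin{conjecture}[Ladu]\label{conj}
No cork relates every exotic pair of closed, simply-connected $4$-manifolds.
\end{conjecture}

He also proves the analogous statement for manifolds with boundary. The boundaries that occur there come from the Akbulut--Ruberman construction \cite{AR}, whose purpose is to make the boundary complicated and rigid. They are therefore very far from $S^3$.

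We do not prove Conjecture~\ref{conj}. Our main theorem proves it with $S^3$ replaced by its cyclic quotients. To state it, recall that a cork has a difference element $\Delta$ in the monopole Floer homology of its boundary. We call the least $N\geq0$ with $U^N\Delta=0$ the \emph{depth} of the cork. It is always finite (Section~\ref{sec:depth}).

\begin{theorem}\label{thm:lens}
For every odd $k\geq 3$ there is an exotic pair $(V_0,V_1)$ of simply-connected $4$-manifolds, with boundary a lens space of prime order, with the following property. Every sequence of cork twists leading from $V_0$ to $V_1$ uses a cork of depth greater than $(k^2-9)/8$.
\end{theorem}

Both manifolds are exteriors of smooth rational curves in blow-ups of $\CP^2$. For $V_1$ the curve is the proper transform of a nodal rational curve of degree $2k+1$. Contracting the curves gives the next statement, in which corks are embedded in the smooth locus.

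\begin{corollary}\label{cor:orbifold}
For every finite set $\mathcal S$ of corks there are two rational surfaces, each with simply-connected smooth locus and a single singular point of type $\frac1p(1,1)$, which are homeomorphic but are not related by any sequence of twists along corks in $\mathcal S$. In particular, no cork is universal for closed, simply-connected $4$-orbifolds with one singular point.
\end{corollary}

A natural way to attack Conjecture~\ref{conj} itself is to take an infinite family of exotic structures whose Seiberg--Witten invariants drift arbitrarily far apart. Our second theorem shows that this fails for the most classical family. Let $N(n)$ be the nucleus of the elliptic surface $E(n)$. If $N(n)\subset X$, write $X_p$ for the logarithmic transform of multiplicity $p\geq0$ along a regular fibre of the nucleus.

\begin{theorem}\label{thm:log}
For every $n\geq2$ there is a cork $(C_n,f_n)$ with the following property. Let $X$ be any $4$-manifold containing $N(n)$ in its interior and let $p,q\geq 0$, with $p\equiv q \pmod 2$ if $n$ is even. Then $(C_n,f_n)$ relates $(X_p,X_q)$.

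In particular, $(C_n,f_n)$ relates any two homeomorphic surfaces among the elliptic surfaces $E(n)_p$, $p\geq1$.
\end{theorem}

A similar phenomenon occurs for all families obtained by refilling a fixed exterior.

\begin{theorem}\label{thm:exchange}
Let $M$ and $P$ be simply-connected $4$-manifolds bounding the same homology sphere $Y$. There is a contractible manifold $C$, with an involution $f$ of $\partial C$, such that for all $4$-manifolds $A,A'$ bounding $-Y$ a single $(C,f)$-twist changes
\[
(M\cup A)\,\#\,(P\cup A')\qquad\text{into}\qquad (M\cup A')\,\#\,(P\cup A).
\]
\end{theorem}

For example, consider the manifolds generated by a $G$-cork with simply-connected exterior. Whatever the group $G$, any two of them are related by one fixed involutive cork, up to connected sum with homotopy spheres (Corollary~\ref{cor:G}).

\paragraph{Related results.}
The mechanism behind Theorem~\ref{thm:lens} is due to Morgan and Szab\'o \cite{MorganSzabo}. They showed that an $h$-cobordism of bounded complexity preserves the Seiberg--Witten invariants of large formal dimension, and that wall-crossing supplies such invariants when $b^+=1$. Ladu recast this in terms of the difference element \cite{LaduProtocorks}, and extended the examples to $h$-cobordisms between non-diffeomorphic closed manifolds \cite{LaduTwo}. In both cases the bound concerns particular $h$-cobordisms, and not the pair formed by their ends.

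To obtain a bound for a pair one must control all isometries between the two intersection forms. In \cite{LaduUniversal} this is done with \cite{AR}, and, as remarked in \cite{LaduTwo}, the resulting pairs are not explicit. Here the control comes from a single sphere of negative square. Our argument stops short of Conjecture~\ref{conj} because a closed manifold has no such distinguished class.

Akbulut and Yasui \cite{AY} obtained infinitely many smooth structures by embedding one cork in one manifold in different ways. Theorem~\ref{thm:log} differs in that it relates every two members of the family directly, and both ends may be minimal complex surfaces. It is consistent with the non-existence theorems of Tange \cite{Tange} and Yasui \cite{Yasui}, since these fix the embedding. The exchange of summands used for Theorem~\ref{thm:exchange} goes back to Matveyev \cite{Matveyev}, and was developed by Melvin and Schwartz \cite{MelvinSchwartz} for finite families.

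\paragraph{Structure of the paper.}
Section~\ref{sec:conventions} fixes terminology and states two extension theorems. Theorem~\ref{thm:lens} and Corollary~\ref{cor:orbifold} are proved in Section~\ref{sec:lens}. Theorems~\ref{thm:log} and~\ref{thm:exchange} are proved in Section~\ref{sec:positive}.

\section{Conventions and background.}\label{sec:conventions}

\subsection{Cork twists.}
Homeomorphisms, diffeomorphisms and codimension-zero embeddings preserve orientation. Homology has integer coefficients unless stated otherwise, and $\F=\Z/2$.

\begin{definition}
Let $C$ be a contractible $4$-manifold, embedded in the interior of a $4$-manifold $X$, and let $f$ be an involution of $\partial C$. The \emph{twist} of $X$ is
\[
X^C=(X\setminus\operatorname{int}C)\cup_f C.
\]
We say that $(C,f)$ \emph{relates} $(X,X')$ if $X^C\cong X'$ for some embedding of $C$. No condition is placed on the diffeomorphism along $\partial X$. A set $\mathcal S$ of corks \emph{sequentially relates} $(X,X')$ if $X'$ is obtained from $X$, up to diffeomorphism, by finitely many twists along members of $\mathcal S$.
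\end{definition}

Both relations are symmetric, because $f$ is an involution. Since $\partial C$ is a homology sphere, the inclusions of the exterior give isomorphisms
\[
H_i(X)\cong H_i(X\setminus \operatorname{int}C)\cong H_i(X^C),\qquad i=1,2.
\]
They preserve the intersection form, and we use them without further comment.

\subsection{Extending boundary maps.}
Let $V_0,V_1$ be simply-connected $4$-manifolds with connected, non-empty boundary, and let $\varphi:\partial V_0\to\partial V_1$ be a diffeomorphism. There are exact sequences
\[
0\to H_2(\partial V_i)\to H_2(V_i)\to H_2(V_i,\partial V_i)\to H_1(\partial V_i)\to0,
\]
in which $H_2(V_i,\partial V_i)$ is dual to $H_2(V_i)$. An isometry $\Lambda:H_2(V_0)\to H_2(V_1)$ is \emph{compatible} with $\varphi$ if it restricts to $\varphi_*$ on $H_2(\partial V_0)$, and its inverse transpose induces $\varphi_*$ on $H_1(\partial V_0)$.

\begin{theorem}[{Boyer \cite[Thm.~0.7, Prop.~0.8]{Boyer}}]\label{thm:boyer}
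Suppose that some isometry is compatible with $\varphi$. Then $\varphi$ extends to a homeomorphism $V_0\to V_1$ in each of the following cases:
\begin{enumerate}
\item $\partial V_0$ is a rational homology sphere;
\item $V_0$ and $V_1$ are spin and $\varphi$ matches the induced spin structures on the boundaries.
\end{enumerate}
\end{theorem}

We also need the cork theorem relative to the boundary. It follows by applying \cite{CHFS,Matveyev} to the relative $h$-cobordism of \cite[Prop.~4.2]{Boyer}; see \cite[Sec.~2]{LaduUniversal}.

\begin{theorem}\label{thm:cork}
If $\varphi$ extends to a homeomorphism, then there are a contractible manifold $C\subset \operatorname{int}V_0$, an involution $f$ of $\partial C$, and a diffeomorphism $V_0^C\to V_1$ which restricts to $\varphi$ on the boundary.
\end{theorem}

If some $(C,f)$-twist changes a diffeomorphism type, then $f$ does not extend over $C$, so $(C,f)$ is a cork.

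\section{Proof of Theorem~\ref{thm:lens}.}\label{sec:lens}

\subsection{The depth of a cork.}\label{sec:depth}
We use monopole Floer homology \cite{KM} with coefficients in $\F$. Let $(C,f)$ be a cork with boundary $Y$. Regard $C$ minus a ball as a cobordism from $S^3$ to $Y$, and let $x\in\HMfrom(Y)$ be the image of the generator $\hat1\in\HMfrom(S^3)$. The \emph{difference element} is $\Delta=x-f_*x$. It lies in the reduced homology \cite[Sec.~3.1]{LaduUniversal}, which is the $U$-torsion submodule. Hence the following number is finite.

\begin{definition}
$\depth(C,f)=\min\{N\geq0 \mid U^N\Delta=0\}$.
\end{definition}

Now let $X$ be a closed $4$-manifold with $H_1(X)=0$ and $b^+(X)=1$. We identify spin$^c$ structures with characteristic classes $K\in H_2(X)$. The formal dimension of the Seiberg--Witten moduli space is the even integer
\[
d(K)=\tfrac14\bigl(K^2-9+b^-(X)\bigr).
\]
The invariant of $K$ depends on a chamber. A class $h$ with $h^2>0$ and $K\cdot h\neq0$ determines one: the chamber of small perturbations for metrics whose self-dual harmonic form lies in the same component of the positive cone as $h$, and pairs with $K$ with the same sign as $h$. Write $SW(X,K,h)\in\F$ for the mod~$2$ invariant in this chamber. We use two standard facts \cite{KMThom,LiLiu}.

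\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item\label{wall} Suppose that $d(K)\geq0$, that $h$ and $h'$ lie in the same component of the positive cone, and that $K\cdot h<0<K\cdot h'$. Then $SW(X,K,h)\neq SW(X,K,h')$.
\item\label{line} If $h$ is represented by an embedded sphere of square $+1$, then $SW(X,K,h)=0$ for every $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is the wall-crossing formula for $b_1=0$.

For the second, write $X=\CP^2\#X'$ with $b^+(X')=0$, and note that $K\cdot h$ is odd. Give $\CP^2$ a metric of positive scalar curvature and stretch the neck of the connected sum. The self-dual harmonic class converges to $h$. If there were unperturbed solutions for arbitrarily long necks, they would limit to a solution on $\CP^2$. There is no irreducible one because the scalar curvature is positive, and no reducible one because $K\cdot h\neq0$.
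\end{proof}

The next proposition is the stability theorem of Morgan and Szab\'o \cite{MorganSzabo}, in the language of \cite{LaduProtocorks}.

\begin{proposition}\label{prop:depth}
Let $(C,f)$ be a cork embedded in $X$. If $d(K)\geq2\depth(C,f)$, then $SW(X,K,h)=SW(X^C,K,h)$ for every $h$ with $h^2>0$ and $K\cdot h\ne0$.
\end{proposition}

\begin{proof}
Let $M$ be the exterior of $C$ with a ball removed. It is a cobordism from $Y$ to $S^3$ with $b^+(M)=1$. Choose a metric on $M$ and a large perturbation, supported in $M$, in the chamber determined by $K$ and $h$. Then there are no reducible solutions on $M$. There are also none on $X$ or $X^C$ as the neck along $Y$ is stretched.

In this situation the construction of \cite[Sec.~27.3--27.5]{KM} gives an $\F[U]$-homomorphism
\[
\HMarrow(M,K,h):\HMfrom(Y)\to\HMto(S^3).
\]
Let $\psi:\HMfrom(Y)\to\F$ be its coefficient on the bottom generator of $\HMto(S^3)$. The composition law gives
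\[
SW(X,K,h)=\psi\bigl(U^{d(K)/2}x\bigr),\qquad SW(X^C,K,h)=\psi\bigl(U^{d(K)/2}f_*x\bigr).
\]
The difference is $\psi(U^{d(K)/2}\Delta)=0$.
\end{proof}

\subsection{The examples.}\label{sec:examples}
Fix an odd integer $k\geq3$ and put
\[
e=2k+1,\qquad \delta=\tfrac12(e-1)(e-2).
\]
Then $4\delta-e^2=e^2-6e+4$ is positive. Choose an odd prime $p>4\delta-e^2$, and put
\[
r=p-(4\delta-e^2),\qquad m=\delta+p+1.
\]
Thus $r\geq1$, $m>\delta+r$ and $m>p$. We construct two $m$-fold blow-ups of $\CP^2$. In each, $H$ denotes the class of a line and $E_1,\dots,E_m$ the exceptional classes.

\emph{The surface $R_0$.} Blow up a point, then $p-1$ distinct points on the exceptional curve, and finally $m-p$ points away from all of this. The proper transform of the first exceptional curve is a sphere $S_0$ with
\[
[S_0]=E_1-E_2-\dots-E_p,\qquad S_0^2=-p.
\]

\emph{The surface $R_1$.} Take an irreducible rational plane curve of degree $e$ with $\delta$ nodes, for instance a generic projection of the rational normal curve. Blow up its nodes, $r$ of its smooth points, and $m-\delta-r$ points off the curve. The proper transform is an embedded sphere $S_1$ with
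\begin{equation}\label{eq:S1}
[S_1]=eH-\sum_{i=1}^m m_iE_i,\qquad m_i\in\{0,1,2\},\qquad S_1^2=e^2-4\delta-r=-p.
\end{equation}

Let $V_i\subset R_i$ be the exterior of $S_i$. Both spheres have as tubular neighbourhood the disk bundle $D$ over $S^2$ of Euler number $-p$. This gives a diffeomorphism $\varphi:\partial V_0\to\partial V_1$ between lens spaces of order $p$. A general line misses the blown-up points, so
\begin{equation}\label{eq:line}
V_0\text{ contains an embedded sphere of square }+1.
\end{equation}

\begin{lemma}\label{lem:homeo}
The manifolds $V_0$ and $V_1$ are simply-connected, and $\varphi$ extends to a homeomorphism between them.
\end{lemma}

\begin{proof}
In each $R_i$ some exceptional sphere meets $S_i$ transversely in one point. So the meridian of $S_i$ is null-homotopic in $V_i$, and $\pi_1(V_i)=1$.

The lattice $L_i=H_2(V_i)$ is the orthogonal complement of $[S_i]$ in $H_2(R_i)$, and it has signature $(1,m-1)$. It is odd, because it contains the class of an exceptional sphere disjoint from $S_i$. Its discriminant group $L_i^*/L_i$ is $H_1(\partial V_i)\cong\Z/p$, and the discriminant bilinear form is the linking form, up to a universal sign. Hence $\varphi_*$ is an isomorphism of discriminant forms.

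The genus of an odd lattice is determined by its signature and its discriminant bilinear form \cite[Sec.~1.16]{Nikulin}. An indefinite genus of rank at least $3$ and square-free determinant contains a single isometry class \cite[Ch.~15, Sec.~9]{ConwaySloane}. So there is an isometry $\Lambda:L_0\to L_1$.

On discriminant groups $\Lambda$ induces $u\varphi_*$ for some $u\in\Z/p$. Both maps preserve a non-degenerate form, so $u^2=1$, and $u=\pm1$ because $p$ is prime. Thus one of $\pm\Lambda$ is compatible with $\varphi$, and Theorem~\ref{thm:boyer} applies.
\end{proof}

The next lemma says that the hyperplane orthogonal to $S_1$ is far from the chamber containing $H$.

\begin{lemma}\label{lem:wall}
Let $h\in H_2(R_1)$ satisfy $h^2>0$, $h\cdot H>0$ and $h\cdot[S_1]=0$. Then there is a characteristic class $K$ with
\[
d(K)=\tfrac14(k^2-9),\qquad K\cdot h<0,\qquad SW(R_1,K,h)=1.
\]
\end{lemma}

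\begin{proof}
Write $h=aH-\sum b_iE_i$, where $a>0$. By \eqref{eq:S1},
\[
a(2k+1)=\sum m_ib_i\leq2\sum|b_i|,
\]
and therefore $\sum|b_i|>ak$. Choose signs $\epsilon_i=\pm1$ with $\epsilon_ib_i=|b_i|$, and set
\[
K=kH-\sum\epsilon_iE_i.
\]
All the coefficients are odd, so $K$ is characteristic. We have $K^2=k^2-m$, which gives $d(K)=(k^2-9)/4\geq0$. Moreover
\[
K\cdot h=ak-\sum|b_i|<0<k=K\cdot H.
\]
By Lemma~\ref{lem:standard}(\ref{line}), $SW(R_1,K,H)=0$. By Lemma~\ref{lem:standard}(\ref{wall}), $SW(R_1,K,h)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lens} and Corollary~\ref{cor:orbifold}.}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
We show that the pair $(V_0,V_1)$ of Section~\ref{sec:examples} has the required property. It is a homeomorphic pair by Lemma~\ref{lem:homeo}. Put $N=(k^2-9)/8$. Suppose that some sequence of twists, possibly empty, along corks of depth at most $N$ turns $V_1$ into a manifold diffeomorphic to $V_0$.

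Perform the same twists inside $R_1=V_1\cup D$, leaving $D$ untouched. This gives closed manifolds
\[
R_1=X_0,\ X_1,\ \dots,\ X_\ell
\]
with $H_1=0$ and $b^+=1$, each a twist of the previous one. Their second homology groups are all identified with $H_2(R_1)$, and in each of them the zero section of $D$ represents $[S_1]$.

The exterior of $D$ in $X_\ell$ is diffeomorphic to $V_0$. By \eqref{eq:line} it contains a sphere of square $+1$. Let $h\in H_2(R_1)$ be the class of this sphere. Since $h^2>0$ we have $h\cdot H\neq0$, and we orient the sphere so that $h\cdot H>0$. The sphere misses $D$, so $h\cdot[S_1]=0$.

Let $K$ be the class provided by Lemma~\ref{lem:wall}. As $d(K)=2N$, Proposition~\ref{prop:depth} applies to every twist in the sequence and gives
\[
SW(X_\ell,K,h)=SW(R_1,K,h)=1.
\]
This contradicts Lemma~\ref{lem:standard}(\ref{line}). The case of the empty sequence shows that $V_0\not\cong V_1$.
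\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbifold}]
Choose $k$ so that $(k^2-9)/8$ is at least the depth of every cork in $\mathcal S$. The spheres $S_i\subset R_i$ are smooth rational curves of square $-p$. Contracting them gives rational surfaces, each with one singular point of type $\frac1p(1,1)$. The smooth loci are diffeomorphic to the interiors of the $V_i$, and the homeomorphism of Lemma~\ref{lem:homeo} extends over the cones.

Corks in the smooth locus miss a small cone neighbourhood of the singular point, and the exterior of any such neighbourhood is diffeomorphic to $V_i$. So a sequence of twists between the two orbifolds would give one between $V_0$ and $V_1$, contrary to Theorem~\ref{thm:lens}.

Finally, the two orbifolds are related by \emph{some} cork, by Lemma~\ref{lem:homeo} and Theorem~\ref{thm:cork}.
\end{proof}

\section{Proof of Theorems~\ref{thm:log} and~\ref{thm:exchange}.}\label{sec:positive}

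Both proofs follow the same plan. We realize one boundary diffeomorphism of one fixed manifold by a cork twist, and then vary what is glued to that boundary.

\subsection{Logarithmic transforms.}
Recall from \cite{Gompf,GompfStipsicz} that the nucleus $N(n)\subset E(n)$ is a regular neighbourhood of a cusp fibre and a section. It is simply-connected with $b_2=2$, its boundary is a homology sphere, and its complement in $E(n)$ is spin.

Let $T\subset N(n)$ be a regular fibre near the cusp, and let $Q$ be its exterior in $N(n)$. Thus $\partial Q=\partial N(n)\sqcup T^3$. Take a basis of $H_1(T^3)$ consisting of the meridian of $T$ and two curves on a parallel fibre. Let $X\supset N(n)$, and let $c=(p,a,b)$ be a primitive vector. Write $X(c)$ for the result of removing a neighbourhood of $T$ and gluing in $T^2\times D^2$ so that $c$ bounds a disk. Since $T$ lies in a cusp neighbourhood, only the multiplicity matters \cite[Thm.~8.3.5]{GompfStipsicz}:
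\begin{equation}\label{eq:mult}
X(p,a,b)\cong X_{|p|}.
\end{equation}

Remove from $Q$ a neighbourhood of an arc joining its two boundary components, and call the result $Q'$. Then $\partial Q'=\partial N(n)\#T^3$.

\begin{lemma}\label{lem:Q}
The manifold $Q'$ is simply-connected and spin, and $H_2(\partial Q')\to H_2(Q')$ is an isomorphism. If $n$ is odd, the spin structure induced on $T^3$ is the Lie group structure.
\end{lemma}

\begin{proof}
The section meets $T$ once, so the meridian of $T$ is null-homotopic in $Q$. Hence $Q$ and $Q'$ are simply-connected.

We have $\chi(Q)=\chi(N(n))=3$, so $\chi(Q')=4$. Therefore $H_2(Q')$ and $H_2(Q',\partial Q')$ are free of rank $3$. The surjection $H_2(Q',\partial Q')\to H_1(\partial Q')\cong\Z^3$ is then an isomorphism. By exactness, so is $H_2(\partial Q')\to H_2(Q')$. In particular the intersection form vanishes, and $Q'$ is spin. The same follows for $Q$.

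Every spin structure on $T^3$ other than the Lie group structure extends over some filling $T^2\times D^2$. If the induced structure did so, some $E(n)(c)$ would be spin. Its signature is $-8n$, so $n$ would be even by Rokhlin's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Put $s=1$ if $n$ is odd and $s=2$ if $n$ is even. Let $\varphi$ be the linear diffeomorphism of $T^3$ with
\[
\varphi_*(p,a,b)=(p+sa,\,a,\,b).
\]
Every linear diffeomorphism fixes the Lie group spin structure. When $s=2$, the map $\varphi$ also acts trivially on $H^1(T^3;\Z/2)$, so it fixes all spin structures. By Lemma~\ref{lem:Q}, in either case $\varphi$ preserves the spin structure induced from $Q$.

Isotope $\varphi$ to be the identity near the end of the arc, and extend it by the identity to a diffeomorphism $\varphi'$ of $\partial Q'$. Let $\Lambda$ be the automorphism $\varphi'_*$ of $H_2(Q')=H_2(\partial Q')$. It is an isometry, since the form vanishes. It is compatible with $\varphi'$, because $\varphi'$ preserves the intersection pairing between $H_2(\partial Q')$ and $H_1(\partial Q')$. By Theorem~\ref{thm:boyer}, $\varphi'$ extends to a homeomorphism of $Q'$.

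Theorem~\ref{thm:cork} now gives a contractible $C_n\subset Q'$ with a boundary involution $f_n$. Putting back the neighbourhood of the arc, we obtain a diffeomorphism $Q^{C_n}\to Q$ which is the identity on $\partial N(n)$ and is $\varphi$ on $T^3$. Consequently, for every $X\supset N(n)$ and every primitive $c$,
\[
X(c)^{C_n}\cong X(\varphi_*c).
\]

Given $p$ and $q$ as in the statement, take the primitive vector
\[
c=\Bigl(p,\ \frac{q-p}{s},\ 1\Bigr).
\]
The first coordinate of $\varphi_*c$ is $q$. By \eqref{eq:mult}, $X(c)\cong X_p$ and $X(\varphi_*c)\cong X_q$. Hence $(C_n,f_n)$ relates $(X_p,X_q)$.

For $n\geq2$ the surfaces $E(n)_p$, $p\geq 1$, are pairwise non-diffeomorphic, so $(C_n,f_n)$ is a cork. Two of them are homeomorphic exactly when $n$ is odd or their multiplicities have the same parity \cite[Sec.~3.3]{GompfStipsicz}. This gives the last assertion.
\end{proof}

\subsection{Exchanging fillings.}

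\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Let $Z=M\natural P$, so that $\partial Z=Y\#Y$. Form this connected sum from two copies of the same punctured $Y$, glued by a reflection of $S^2$. Exchanging the two copies is then an orientation-preserving diffeomorphism $\sigma$ of $\partial Z$.

Since $\partial Z$ is a homology sphere, the identity of $H_2(Z)$ is compatible with $\sigma$. By Theorems~\ref{thm:boyer} and~\ref{thm:cork} there are $C\subset Z$ and $f$, depending only on $M$ and $P$, together with a diffeomorphism $Z^C\to Z$ restricting to $\sigma$.

For any fillings $A,A'$ of $-Y$ we have
\[
Z\cup(A\natural A')\cong(M\cup A)\#(P\cup A').
\]
Twisting along $C$ changes the gluing map by $\sigma$. The result is
\[
Z\cup(A'\natural A)\cong(M\cup A')\#(P\cup A).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:G}
Let $B$ be a contractible codimension-zero submanifold of a closed $4$-manifold $X$, with simply-connected exterior $M$. For a diffeomorphism $g$ of $\partial B$, put
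\[
X_g=M\cup_gB,\qquad \Sigma_g=(-B)\cup_gB,
\]
so that $\Sigma_g$ is a homotopy sphere. There is one contractible manifold with boundary involution which relates $(X_g\#\Sigma_{g'},\,X_{g'}\#\Sigma_g)$ for all $g$ and $g'$.

In particular, suppose that $B$ is a $G$-cork whose twisted doubles $\Sigma_g$, $g\in G$, are all standard, and that the $X_g$, $g\in G$, are not all diffeomorphic. Then a single cork relates any two of them.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:exchange} with $P=-B$. Take $A$ and $A'$ to be copies of $B$, with boundaries parametrized by $g$ and $g'$ respectively.
\end{proof}

\end{document}
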